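\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Question}[equation]{Question}

\begin{document}

\title[Differentially subordinate harmonic functions]{The best constant in Burkholder's inequality for harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

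\begin{abstract}
Let $u$ and $v$ be harmonic on a domain in $\R^n$, with $|\nabla v|\le|\nabla u|$ and $|v(0)|\le|u(0)|$. Burkholder proved that $\|v\|_p\le(p^*-1)\|u\|_p$ and left open whether this constant can be lowered. We show that it cannot when $n\ge3$, even for real-valued functions. In the plane it is best possible for Hilbert space valued functions, but not for real-valued ones unless $p=2$. The examples are built from conformal maps, inner functions, and potentials of oscillating charges.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^n$ be a domain containing $0$, let $\HH$ be a real Hilbert space, and let $u,v:D\to\HH$ be harmonic. One says that $v$ is \emph{differentially subordinate} to $u$ if
\begin{equation}\label{eq-sub}
 |\nabla v|\le|\nabla u|\ \text{ on } D,\qquad |v(0)|\le|u(0)|,
\end{equation}
where $|\nabla u|^2=\sum_k|\partial_ku|^2$. For $1<p<\infty$ put
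\[
 \|u\|_p:=\sup_{D_0}\Big(\int_{\partial D_0}|u|^p\,d\mu_{D_0}\Big)^{1/p}.
\]
Here $D_0$ runs over the relatively compact subdomains of $D$ that contain $0$, and $\mu_{D_0}$ is harmonic measure at $0$. We study the extremal problem
\begin{equation}\label{eq-problem}
 \Lambda_p(n,\HH):=\sup\frac{\|v\|_p}{\|u\|_p},
\end{equation}
where the supremum is over all $D$ and all pairs satisfying \eqref{eq-sub} with $0<\|u\|_p<\infty$.

The classical example is a pair of conjugate functions on the unit disk $\D$. For these the best constant in M.~Riesz's inequality is $\cot(\pi/2p^*)$, where $p^*=\max\{p,p/(p-1)\}$, by Pichorides \cite{Pi} and Cole. In 1989 Burkholder \cite{B89} found that \eqref{eq-sub} alone implies a Riesz inequality. His theorem is the upper bound in
\begin{equation}\label{eq-known}
 \cot\frac{\pi}{2p^*}\le\Lambda_p(n,\HH)\le p^*-1,\qquad n\ge2.
\end{equation}

Each side of \eqref{eq-known} is the answer to a neighboring problem. The right side is the best constant for martingale transforms \cite{B84}. The left side is the best constant if $u,v$ are real and also $\nabla u\cdot\nabla v=0$, by the inequality of Ba\~nuelos and Wang \cite{BW} for orthogonal martingales (see \cite{BO} for a recent approach). Burkholder's work leaves open \emph{whether $p^*-1$ is best possible for harmonic functions}. To our knowledge the question has remained open, and \eqref{eq-known} is the best information available. We refer to \cite{Ba,Os} for accounts of the subject.

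The difficulty is that the extremal martingale pairs switch, many times over, between moving together and moving in opposite directions. Harmonic functions can do this only through regions in which \eqref{eq-sub} must continue to hold.

We decide the question in every dimension $n\ge2$. In Section~\ref{se-space} we prove that
\[
 \Lambda_p(n,\HH)=\Lambda_p(n,\R)=p^*-1,\qquad n\ge3 .
\]
More is true: the joint distribution of any finite martingale and its transform is a limit of boundary distributions of real harmonic pairs. In Sections~\ref{se-disk} and~\ref{se-plane} we treat the plane, where the target space matters:
\[
 \Lambda_p(2,\ell^2)=p^*-1,\qquad\text{but}\qquad \Lambda_p(2,\R)<p^*-1\quad(p\ne2).
\]
We do not determine the value of $\Lambda_p(2,\R)$.

We borrow a strip map from Chalendar, Garcia, Ross, and Timotin \cite{CGRT}. They solve an extremal problem for an arc by conformal mapping. They then carry the result to other sets by composing with an inner function, which preserves distributions \cite{No}; the bridge is the map $\chi_E+i\widetilde\chi_E$ into a strip. We use such strip maps to model one step of a martingale by a conformal map, and we transplant the model by an inner function. The inner function keeps the distribution of the step and confines it to a thin layer. Conformality keeps the gradient in that layer large enough to absorb the errors.

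Other ideas are borrowed as well. Encoding a martingale by rapidly increasing frequencies is due to Bourgain \cite{Bo}, and was used for sharp constants in \cite{GMS}. Adding oscillations in stages while keeping a strict differential inequality goes back to Nash \cite{Na}. Iterated boundary perturbations of harmonic functions in $\R^3$ appear in the work of Wolff \cite{Wo}.

\section{Preliminaries}

We write $\T$ for the unit circle, and $\zeta$ for a random point uniformly distributed on $\T$ and independent of everything else. Convergence of probability measures is weak convergence. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Two results of Burkholder}
Let $(f_k)_{k=0}^m$ be a real martingale on a finite probability space with $f_0=x_0$ constant, and let
\[
 g_k=y_0+\sum_{j=1}^k\sigma_j(f_j-f_{j-1}),
\]
where the $\sigma_j$ are predictable with values in $[-1,1]$. We call the distribution of $(f_m,g_m)$ a \emph{transform law starting at} $(x_0,y_0)$. Part (i) of the next lemma is from \cite{B84}, and part (ii) is from \cite{B88}.

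\begin{Lemma}\label{le-burk}
Let $1<p<\infty$ and $\beta=p^*-1$.
\begin{enumerate}
\item[(i)] If $0<\gamma<\beta$, there is a transform law starting at $(0,0)$ for which $\E|g_m|^p>\gamma^p\,\E|f_m|^p$.
\item[(ii)] For all real $x,y$,
\[
 |y|^p-\beta^p|x|^p\le U(x,y):=p\,(1-1/p^*)^{p-1}\,(|y|-\beta|x|)(|x|+|y|)^{p-1}.
\]
\end{enumerate}
\end{Lemma}

In (i), the starting point $(0,0)$ is arranged by multiplying Burkholder's examples by an independent random sign.

\subsection{Conformal models}
Call a polynomial $H$ a \emph{model} if $H(0)=0$ and $H'$ has no zeros in $\overline\D$. The following lemma is a simple case of the conformal Skorokhod embedding of Gross \cite{Gr}.

\begin{Lemma}\label{le-model}
Let $\eta\ne\delta_0$ be a finitely supported probability measure on $[-R,R]$ with mean zero. There are models $H_k$ with $|\Re H_k|\le R+1$ on $\overline\D$ such that the laws of $\Re H_k(\zeta)$ converge to $\eta$.
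\end{Lemma}

\begin{proof}
For $0<\alpha<\pi$, the strip map
\[
 \psi_\alpha(z)=\frac\alpha\pi+\frac2\pi\sum_{k\ge1}\frac{\sin k\alpha}{k}z^k
\]
has as its real part the harmonic extension of the characteristic function of the arc $\{e^{i\theta}:|\theta|<\alpha\}$. Moreover
\[
 (1-z^2)\psi_\alpha'(z)=\frac{\sin\alpha}{\pi}\left(\frac{1+ze^{i\alpha}}{1-ze^{i\alpha}}+\frac{1+ze^{-i\alpha}}{1-ze^{-i\alpha}}\right)
\]
has positive real part in $\D$. Let $t_0<\dots<t_l$ be the atoms of $\eta$, put $\alpha_j=\pi\eta([t_j,\infty))$, and set
\[
 \psi=t_0+\sum_{j=1}^l(t_j-t_{j-1})\psi_{\alpha_j}.
\]
Then $\Re\psi(\zeta)$ has law $\eta$, $\psi(0)=0$, and $|\Re\psi|\le R$. Also $\Re[(1-z^2)\psi']>0$, so $\psi'$ has no zeros in $\D$. Take for $H_k$ a Taylor polynomial of sufficiently high degree of $\psi(r_kz)$, where $r_k\uparrow1$.
\end{proof}

\subsection{Splitting}
Let $a:\R^2\to[0,1]$ be smooth, let $|\sigma|<1$, and let $H$ be a model. If a random vector $Z\in\R^2$ has law $\nu$, we denote by $S\nu$ the law of
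\[
 Z+a(Z)\,\Re H(\zeta)\,(1,\sigma).
\]
We call $S$ a \emph{splitting} and put $|S|=1+\max_\T|\Re H|$. Note that $\nu\mapsto S\nu$ is continuous.

\begin{Lemma}\label{le-reduction}
For $M>0$ let $\A_M$ be a closed set of probability measures on $[-M,M]^2$. Suppose that $\A_M$ increases with $M$, that $\delta_{(x_0,y_0)}$ lies in some $\A_M$, and that $S\A_M\subset\A_{M+|S|}$ for every splitting $S$. Then each transform law starting at $(x_0,y_0)$ lies in some $\A_M$.
\end{Lemma}

\begin{proof}
Let $\nu\in\A_M$ be finitely supported and let $z$ be one of its atoms. Let $\eta$ be as in Lemma~\ref{le-model} and let $|\sigma|\le1$. Form $\nu'$ by moving the mass at $z$ to $z+t(1,\sigma)$, with $t$ distributed according to $\eta$. Choose $a$ equal to $1$ at $z$ and to $0$ at the other atoms. Using the models $H_k$ and slopes $\sigma_k\to\sigma$ with $|\sigma_k|<1$, we obtain splittings with $S_k\nu\to\nu'$. Hence $\nu'\in\A_{M+R+2}$.

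By mixing $\eta$ with $\delta_0$ we may also move just a given fraction of the mass at $z$. A transform law is obtained from $\delta_{(x_0,y_0)}$ by finitely many such moves, one for each node of the tree of the filtration.
\end{proof}

\subsection{Brownian motion and plates}
Let $X$ be Brownian motion in $\R^n$, $n\ge3$, started at $0$ unless otherwise stated. A \emph{plate} is a closed $(n-1)$-dimensional disk in a hyperplane.

\begin{Lemma}\label{le-plates}
\hfill
\begin{enumerate}
\item[(i)] If $K$ is a finite union of disjoint plates and $0\notin K$, then the distribution of the point at which $X$ first hits $K$ is absolutely continuous with respect to area on $K$.
\item[(ii)] There is $p_0=p_0(n)>0$ with the following property. Let $Q$ be a closed cube of side $\ell$ and center $x_Q$, and let $P$ be any plate of radius $\ell/4$ centered at $x_Q$. From any point of $Q$, Brownian motion hits $P$ before leaving $B(x_Q,\sqrt n\,\ell)$ with probability at least $p_0$.
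\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The rims of the plates are polar. Suppose $X$ first hits $K$ at a point in the relative interior of a plate with hyperplane $\Pi$. Then $X$ avoids $\Pi$ for some time just before the hit. So there is a rational $r$ such that $X_r\notin\Pi$ and the hit is the first visit to $\Pi$ after time $r$. Now use the Markov property and the Poisson kernel of a half-space.

(ii) The probability is a positive superharmonic function of the starting point, so it has a positive minimum on $\overline B(x_Q,\sqrt n\,\ell/2)\supset Q$. This minimum is invariant under similarities.
\end{proof}

\section{Transplanting a model to a plate}

Write the points of $\R^n$ as $(s,t)$ with $s\in\R^{n-1}$ and $t\in\R$. For $\lambda>0$ set
\[
 \theta=\theta_\lambda(s,t):=e^{i\lambda(s_1+i|t|)}.
\]
On either side of the hyperplane $t=0$, this is an inner function of the variable $s_1+i|t|$. Hence $\Re H(\theta)$ is harmonic there, and it does not depend on $s_2$. We need a localized version of this function whose gradient is still almost orthogonal to the $s_2$-axis. The existence of this spare direction is the reason for assuming $n\ge3$.

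\begin{Lemma}\label{le-layer}
Let $n\ge3$, let $H$ be a model, let $0\le\chi\in C_c^\infty(\R^{n-1})$, and put $K=\supp\chi\times\{0\}$. There are real functions $w_\lambda$, continuous on $\R^n$ and harmonic off $K$, such that as $\lambda\to\infty$:
\begin{enumerate}
\item[(i)] $w_\lambda=\chi\Re H(\theta)+O(1/\lambda)$ uniformly on $\R^n$;
\item[(ii)] $w_\lambda\to0$ and $\nabla w_\lambda\to0$ uniformly on compact subsets of $\R^n\setminus K$;
\item[(iii)] $|\partial_{s_2}w_\lambda|\le C\lambda^{-1/2}(1+|\nabla w_\lambda|)$ on $\R^n\setminus K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $b\in C_c^\infty(\R^{n-1})$, let $W_\lambda[b]$ be the Newtonian potential of the charge with density $2\lambda b(s)e^{i\lambda s_1}$ on the hyperplane $t=0$. It is continuous, and it is harmonic off the support of the charge. With $\varrho=|\xi+\lambda e_1|$, it is given by
\[
 W_\lambda[b](s,t)=\frac{e^{i\lambda s_1}}{(2\pi)^{n-1}}\int_{\R^{n-1}}\widehat b(\xi)\,\frac\lambda\varrho\,e^{-|t|\varrho}\,e^{i\xi\cdot s}\,d\xi .
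\]
If $|\xi|\le\lambda/2$, then
\[
 \Big|\frac\lambda\varrho-1\Big|\le\frac{2|\xi|}\lambda,\qquad
 \big|e^{-|t|\varrho}-e^{-|t|\lambda}\big|\le|t||\xi|e^{-|t|\lambda/2}\le\frac{|\xi|}\lambda .
\]
The region $|\xi|>\lambda/2$ contributes $O(\lambda^{-k})$ for every $k$, because $\widehat b$ decreases rapidly and $1/\varrho$ is locally integrable. The same estimates apply after differentiating in $t$. Therefore, uniformly,
\begin{equation}\label{eq-W}
 W_\lambda[b]=b\,\theta+O(1/\lambda),\qquad
 \partial_tW_\lambda[b]=-\sgn(t)\,\lambda b\,\theta+O(1)\quad(t\ne0).
\end{equation}
We also have the identities
\begin{equation}\label{eq-W2}
 \partial_{s_1}W_\lambda[b]=i\lambda W_\lambda[b]+W_\lambda[\partial_1b],\qquad
 \partial_{s_2}W_\lambda[b]=W_\lambda[\partial_2b].
\end{equation}

Write $H(z)=\sum_{k\ge1}h_kz^k$ and define
\[
 w_\lambda:=\Re\sum_{k\ge1}h_kW_{k\lambda}[\chi].
\]
Since $\theta_{k\lambda}=\theta_\lambda^k$, part (i) follows from \eqref{eq-W}. On a compact set disjoint from $K$, either $\chi(s)=0$ or $|t|$ is bounded below. Thus (i) and the interior estimates for harmonic functions give (ii).

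For $t\neq0$, \eqref{eq-W} and \eqref{eq-W2} give
\begin{align*}
 \partial_{s_1}w_\lambda&=\lambda\chi\Re\big(i\theta H'(\theta)\big)+O(1),\\
 \partial_tw_\lambda&=-\sgn(t)\,\lambda\chi\Re\big(\theta H'(\theta)\big)+O(1),\\
 \partial_{s_2}w_\lambda&=\partial_2\chi\,\Re H(\theta)+O(1/\lambda).
\end{align*}
Because $|H'|$ is bounded below on $\overline\D$, the first two lines show that
\[
 \lambda\chi|\theta|\le C(1+|\nabla w_\lambda|).
\]
Next, $|H(\theta)|\le C|\theta|\le C|\theta|^{1/2}$. Taylor's formula gives $|\partial_2\chi|\le C\chi^{1/2}$, since $\chi\ge0$ has bounded second derivatives. The third line now yields
\[
 |\partial_{s_2}w_\lambda|\le C(\chi|\theta|)^{1/2}+C/\lambda\le C\lambda^{-1/2}(1+|\nabla w_\lambda|).
\]
This proves (iii) for $t\ne0$, and the remaining points follow by continuity.
\end{proof}

\section{The case $n\ge3$}\label{se-space}

Call $(D,u,v)$ \emph{admissible} if $D$ is a bounded domain containing $0$, the functions $u,v$ are real and harmonic in a neighborhood of $\overline D$, and
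\[
 |\nabla v|<|\nabla u|\quad\text{on }\overline D.
\]
Its \emph{law} is the distribution of $(u,v)(X_\tau)$, where $\tau$ is the exit time from $D$. Since $|u|^p$ and $|v|^p$ are subharmonic and continuous on $\overline D$,
\begin{equation}\label{eq-norm}
 \|u\|_p^p=\E|u(X_\tau)|^p,\qquad\|v\|_p^p=\E|v(X_\tau)|^p .
\end{equation}

\subsection{One step of a martingale}

\begin{Lemma}\label{le-step}
Let $n\ge3$, let $(D,u,v)$ be admissible with law $\nu$, and let $S$ be the splitting given by $a$, $\sigma$, $H$. Then $S\nu$ is a limit of laws of admissible triples $(D',u+w,v+\sigma w)$ with $D'\subset D$, $w(0)=0$, and $|w|\le|S|$ on $\overline{D'}$.
\end{Lemma}

\begin{proof}
Put $Z=(u,v)$ and $F=\nabla u-\sigma\nabla v$, and let $m>0$ be the minimum of $|\nabla u|^2-|\nabla v|^2$ on $\overline D$. For any $w$,
\[
 |\nabla(u+w)|^2-|\nabla(v+\sigma w)|^2\ge m+2F\cdot\nabla w+(1-\sigma^2)|\nabla w|^2 .
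\]
Fix $\epsilon>0$ so small that $2\epsilon(1+r)<m+(1-\sigma^2)r^2$ for all $r\ge0$. The new pair then satisfies the strict gradient inequality wherever
\begin{equation}\label{eq-goal}
 |F\cdot\nabla w|\le\epsilon(1+|\nabla w|).
\end{equation}

\emph{Step 1: the plates.} Let $0<d<\dist(0,\partial D)$. Take a grid of closed cubes of side $\ell$, and let $Q_1,\dots,Q_J$ be those contained in $\{x\in D:\dist(x,\partial D)<d\}$. Let $x_j$ be the center of $Q_j$. We assume $\ell$ so small that
\[
 |F-F(x_j)|\le\epsilon/2\quad\text{on }Q_j,\qquad j=1,\dots,J.
\]
Let $P_j$ be a plate of radius $\ell/4$, centered at $x_j$ and \emph{parallel to} $F(x_j)$. Put $K=\bigcup_jP_j$, and let $Y$ be the point at which $X$ first hits $K\cup\partial D$.

This hit occurs between time $\tau$ and the first time that $\dist(X,\partial D)=d$. As $d\to0$ the latter time increases to $\tau$. By the continuity of paths, $Y\to X_\tau$ in probability as $d\to0$, uniformly in the choice of grid and plates.

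For fixed $d$, we claim that $\mathbb P(Y\in K)\to1$ as $\ell\to0$. Before time $\tau$ the path reaches a point $y$ with $\dist(y,\partial D)=d/2$. If $\sqrt n\,\ell<d/4$, every cube meeting $B(y,d/4)$ is one of the $Q_j$. Apply Lemma~\ref{le-plates}(ii) repeatedly, each time to a cube containing the current position. Each trial moves the path by less than $2\sqrt n\,\ell$. The strong Markov property therefore gives
\[
 \mathbb P(Y\notin K)\le(1-p_0)^{\lfloor d/(8\sqrt n\,\ell)\rfloor},
\]
which proves the claim.

On $P_j$ define $\chi_j=b_j\,a(Z)$, where $0\le b_j\le1$ is smooth and compactly supported in the relative interior of $P_j$. Let $\chi=\chi_j$ on $P_j$ and $\chi=0$ on $\partial D$. By Lemma~\ref{le-plates}(i), we can choose the $b_j$ so that $\chi(Y)=a(Z(Y))$ with probability as close to $\mathbb P(Y\in K)$ as we wish. Choosing first $d$, then $\ell$, then the $b_j$, we make the law $\nu'$ of
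\[
 Z(Y)+\chi(Y)\Re H(\zeta)\,(1,\sigma)
\]
arbitrarily close to $S\nu$. These choices are now fixed.

\emph{Step 2: the gradient inequality.} For each $j$ take Euclidean coordinates $(s,t)$ in which $P_j\subset\{t=0\}$ and $F(x_j)$ is parallel to the $s_2$-axis. Let $w_{j,\lambda}$ be given by Lemma~\ref{le-layer} for $\chi_j$, and set
\[
 w=\sum_jw_{j,\lambda}-\sum_jw_{j,\lambda}(0).
\]
This function is continuous, harmonic off $K$, and zero at $0$. By Lemma~\ref{le-layer}(ii), both $w$ and $\nabla w$ tend to $0$ uniformly on $\overline D\setminus\bigcup_jQ_j$ as $\lambda\to\infty$. For the same reason $w-w_{j,\lambda}$ and its gradient tend to $0$ uniformly on $Q_j$. On $Q_j\setminus K$, part (iii) of that lemma gives
\[
 |F\cdot\nabla w|\le|F(x_j)|\,|\partial_{s_2}w|+\tfrac\epsilon2|\nabla w|
 \le o(1)(1+|\nabla w|)+\tfrac\epsilon2|\nabla w| .
\]
Hence \eqref{eq-goal} holds throughout $\overline D\setminus K$ for large $\lambda$. By part (i), also $|w|\le|S|$ on $\overline D$ for large $\lambda$.

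\emph{Step 3: the law.} Uniformly, $w=\chi_j\Re H(e^{i\lambda s_1})+o(1)$ on $P_j$ and $w=o(1)$ on $\partial D$. The distribution of $Y$ on $P_j$ is absolutely continuous. By the Riemann--Lebesgue lemma, on the event $\{Y\in P_j\}$ the pair $(Y,e^{i\lambda s_1(Y)})$ converges in distribution to $(Y,\zeta)$. Thus the law of $(u+w,v+\sigma w)(Y)$ tends to $\nu'$ as $\lambda\to\infty$.

Finally, fix a large $\lambda$ and exhaust the component of $D\setminus K$ containing $0$ by relatively compact subdomains $D'$. The triples $(D',u+w,v+\sigma w)$ are admissible by Step 2. The exit points from $D'$ converge to $Y$ almost surely, and $u,v,w$ are continuous on $\overline D$. So the laws of these triples converge to that of $(u+w,v+\sigma w)(Y)$.
\end{proof}

\subsection{From martingales to harmonic functions}

\begin{Theorem}\label{th-transfer}
Let $n\ge3$. Every transform law starting at $(x_0,y_0)$ is the limit of the laws of admissible triples $(D_k,u_k,v_k)$ in $\R^n$, where $u_k(0)=x_0$, $v_k(0)=y_0$, and $u_k,v_k$ are bounded on $\overline{D_k}$ uniformly in $k$.
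\end{Theorem}

\begin{proof}
Let $\A_M$ be the closure of the set of laws of admissible triples with $(u,v)(0)=(x_0,y_0)$ and $|u|,|v|\le M$ on $\overline D$. Take $u=x_0+x_1$, where $x_1$ is the first coordinate, and $v=y_0$ on small balls. This shows that $\delta_{(x_0,y_0)}\in\A_M$ for large $M$. Lemma~\ref{le-step} and the continuity of $S$ give $S\A_M\subset\A_{M+|S|}$. Now apply Lemma~\ref{le-reduction}.
\end{proof}

\begin{Theorem}\label{th-main}
If $1<p<\infty$, $n\ge3$, and $\HH\ne\{0\}$, then
\[
 \Lambda_p(n,\HH)=\Lambda_p(n,\R)=p^*-1 .
\]
\end{Theorem}

\begin{proof}
Let $0<\gamma<p^*-1$ and apply Theorem~\ref{th-transfer} to the law in Lemma~\ref{le-burk}(i). The pairs $u_k,v_k$ satisfy \eqref{eq-sub}. By \eqref{eq-norm} and the uniform bound, $\|u_k\|_p^p\to\E|f_m|^p$ and $\|v_k\|_p^p\to\E|g_m|^p$. Hence $\Lambda_p(n,\R)\ge\gamma$. Since $\R$ embeds in $\HH$, the theorem follows from \eqref{eq-known}.
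\end{proof}

Theorem~\ref{th-transfer} has the following immediate consequence for other inequalities.

\begin{Corollary}
Let $n\ge3$ and let $\Phi:\R^2\to\R$ be lower semicontinuous. Suppose that $\E\,\Phi(u,v)(X_\tau)\le0$ for all admissible triples with $(u,v)(0)=(x_0,y_0)$. Then $\int\Phi\,d\nu\le0$ for every transform law $\nu$ starting at $(x_0,y_0)$.
\end{Corollary}

\begin{Remark}
Take $\Phi=\chi_{\{|y|>1\}}-C|x|^p$. For martingale transforms with $|y_0|\le|x_0|$, the best constant $C$ is $2/\Gamma(p+1)$ when $1\le p\le2$ \cite{B84} and $p^{p-1}/2$ when $p>2$ \cite{Su}. By the corollary, these weak-type constants cannot be lowered for real harmonic functions in dimension $n\ge3$ either.
\end{Remark}

\begin{Question}
The domains $D_k$ have many thin obstacles removed. What is the best constant for real-valued functions on the unit ball of $\R^3$?
\end{Question}

\section{Vector-valued functions on the disk}\label{se-disk}

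In the plane there is no spare direction in the domain, but we may use spare directions in the target.

\begin{Theorem}\label{th-disk}
For $1<p<\infty$ we have $\Lambda_p(2,\ell^2)=p^*-1$. The supremum is approached by harmonic polynomials on $\D$.
\end{Theorem}

\begin{proof}
Consider harmonic polynomials $u,v,w$ vanishing at $0$, where $u,v$ are real, $w$ takes values in some Euclidean space, and
\begin{equation}\label{eq-triple}
 |\nabla v|^2\le|\nabla u|^2+|\nabla w|^2\quad\text{on }\D.
\end{equation}
Let $\A_M$ consist of the limits of the distributions of $(u,v)$ on $\T$, along sequences of such triples with $|u|,|v|\le M$ and $\max_\T|w|\to0$. This set is closed and contains $\delta_{(0,0)}$.

Fix such a triple, and a splitting $S$ given by $a,\sigma,H$. Let $A$ be a Fej\'er mean of $a(u,v)|_\T$. For $N=4L$, let $h$ be the harmonic extension of $A(z)\Re H(z^N)$ from $\T$. For large $N$, its frequencies $k$ satisfy $2L+1\le|k|\le CN$, and the sum of the moduli of its coefficients is bounded. Hence $h(0)=0$ and $|\nabla h|\le CN|z|^{2L}$, and so
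\begin{align*}
 |\nabla(v+\sigma h)|^2-|\nabla(u+h)|^2
 &\le|\nabla w|^2+2|\nabla u-\sigma\nabla v|\,|\nabla h|\\
 &\le|\nabla w|^2+C_1N|z|^{2L},
\end{align*}
with $C_1$ independent of $N$. The $\R^2$-valued function $w'=\gamma z^{L+1}$ has $|\nabla w'|^2=2\gamma^2(L+1)^2|z|^{2L}$. Thus $u+h$, $v+\sigma h$, $(w,w')$ satisfy \eqref{eq-triple} for a suitable $\gamma=O(N^{-1/2})$.

We have $|h|\le|S|$, and $(z,z^N)$ becomes equidistributed on $\T^2$ as $N\to\infty$. Letting $N\to\infty$ and then $A\to a(u,v)$, we find that $S\A_M\subset\A_{M+|S|}$. By Lemma~\ref{le-reduction}, the law in Lemma~\ref{le-burk}(i) belongs to some $\A_M$. Finally, \eqref{eq-triple} says that $(v,0)$ is differentially subordinate to $(u,w)$, and $\|(u,w)\|_p\le\|u\|_p+\max_\T|w|$.
\end{proof}

\section{Real-valued functions in the plane}\label{se-plane}

For real $u,v$ in the plane, the quotient of the complex gradients is a bounded analytic function $\phi$. Such a function cannot move freely between $1$ and $-1$. We turn this obstruction into a correction to Burkholder's function $U$.

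Fix $p\ne2$ and $\beta=p^*-1>1$. For $(x,y)\ne(0,0)$ and $|\phi|\le1$, put
\[
 \rho=(x^2+y^2)^{1/2},\qquad q=1-|\phi|^2,\qquad
 L_\phi=\partial_x^2+2\Re\phi\,\partial_x\partial_y+|\phi|^2\partial_y^2 .
\]
Let $\omega=|x|/\rho$ if $p>2$ and $\omega=|y|/\rho$ if $p<2$. For $xy\ne0$ define
\[
 G=q+\omega\,|1+\sgn(xy)\phi|^2 .
\]
Since the Hessian of $\rho^p$ is positive definite,
\[
 c\rho^{p-2}\le L_\phi\rho^p\le C\rho^{p-2}.
\]
For $x,y>0$ and $r=x+y$, direct differentiation shows that $-L_\phi U$ is a positive constant times
\begin{align*}
 &r^{p-3}\big(qr+(p-2)x|1+\phi|^2\big)\quad\text{if }p>2,\\
 &r^{p-3}\big(qr+(2-p)y|1+\phi|^2\big)\quad\text{if }p<2.
\end{align*}
By symmetry,
\begin{equation}\label{eq-LU}
 -L_\phi U\ge c\,G\rho^{p-2},\qquad xy\ne0 .
\end{equation}

\begin{Lemma}\label{le-psi}
There is a smooth function $\Psi(x,y,\phi)\le0$ on $(\R^2\setminus\{0\})\times\C$, positively homogeneous of degree $p$ in $(x,y)$, such that
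\[
 L_\phi\Psi\ge(1-CG)\rho^{p-2},\qquad xy\ne0,\ |\phi|\le1 .
\]
\end{Lemma}

\begin{proof}
By homogeneity we may work on $\rho=1$. A sequence along which $G\to0$ can accumulate only on $\Sigma_0\cup\Sigma_1$, where
\[
 \Sigma_0=\{\omega=0,\ |\phi|=1\},\qquad
 \Sigma_1=\{xy\ge0,\ \phi=-1\}\cup\{xy\le0,\ \phi=1\}.
\]
By compactness it suffices to arrange that $L_\phi\Psi>0$ on $\Sigma_0\cup\Sigma_1$, and then to multiply $\Psi$ by a large constant. Below, $\kappa_0,\kappa_1\ge0$ are smooth cutoffs, positively homogeneous of degree $0$.

Let $\Psi_0=\kappa_0\,\rho^p(M_0\omega^2-1)$, where $\kappa_0=1$ near $\{\omega=0\}$ and $\kappa_0=0$ where $M_0\omega^2\ge1$. Then $\Psi_0\le0$. On $\Sigma_0$ we have $L_\phi\Psi_0=2M_0-L_\phi\rho^p$, which is positive for large $M_0$.

Let $\psi=\kappa_1(\rho^p-M_1|x+y|^p)$, where $\kappa_1=1$ near $\{xy\ge0\}$ and $\kappa_1=0$ near $\{x+y=0\}$. Take $M_1$ so large that $\psi\le0$. For $xy\ge0$,
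\[
 L_\phi\psi=L_\phi\rho^p-M_1p(p-1)|1+\phi|^2|x+y|^{p-2}.
\]
This is positive when $|1+\phi|<\delta$, for some $0<\delta<1$. Choose a smooth $b\ge0$ supported in that disk with $b(-1)=1$, and put
\[
 \Psi_1=b(\phi)\psi(x,y)+b(-\phi)\psi(x,-y).
\]
Then $\Psi_1\le0$ and $L_\phi\Psi_1>0$ on $\Sigma_1$. Also $L_\phi\Psi_1\ge0$ on $\Sigma_0$, because $xy=0$ there. Hence $\Psi=\Psi_0+M_2\Psi_1$ works for large $M_2$.
\end{proof}

\begin{Theorem}\label{th-plane}
If $1<p<\infty$ and $p\ne2$, then $\Lambda_p(2,\R)<p^*-1$.
\end{Theorem}

\begin{proof}
Let $u,v$ be real harmonic functions on a planar domain $D$ satisfying \eqref{eq-sub}. If $u$ is constant then $\|v\|_p\le\|u\|_p$, so assume that it is not. Put $f=\partial_1u-i\partial_2u$. The function
\[
 \phi=(\partial_1v-i\partial_2v)/f
\]
is analytic on $D$ with $|\phi|\le1$. Replacing $v$ by $tv$ and letting $t\uparrow1$ at the end, we may assume that $|\phi|<1$. For smooth $\Phi(x,y)$ we have $\Delta\Phi(u,v)=|f|^2L_\phi\Phi$.

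From now on all functions of $(x,y,\phi)$ are evaluated at $(u,v,\phi)$. We claim that there are positive constants $c_1,C_1,C_2$, depending only on $p$, such that
\[
 W:=\Psi-2C_1q^{1/2}\rho^p-c_1\rho^p-C_2U
\]
is subharmonic on $D$, and that $C_2$ may be taken as large as we like. Here $W=0$ where $\rho=0$, so $W$ is continuous.

In proving the claim we may add arbitrarily small constants to $u$ and $v$, since locally uniform limits preserve subharmonicity. By Sard's theorem we may thus assume that the common zeros of $u$ and $v$ are isolated and that $uv\ne0$ almost everywhere. Isolated points are removable, so we work where $\rho>0$. Write $e=\rho^{p-2}|f|^2$.

The real and imaginary parts of $\phi$ are harmonic. By the chain rule and Lemma~\ref{le-psi}, almost everywhere
\begin{align*}
 \Delta\Psi&\ge(1-CG)e-C\rho^{p-1}|f||\phi'|-C\rho^p|\phi'|^2\\
 &\ge(\tfrac34-CG)e-C_1\rho^p|\phi'|^2,
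\end{align*}
which defines $C_1$. Next, $-\Delta q^{1/2}\ge q^{-3/2}|\phi'|^2$ and $|\nabla q^{1/2}|\le q^{-1/2}|\phi'|$. Therefore
\begin{align*}
 -\Delta(q^{1/2}\rho^p)&\ge q^{-3/2}\rho^p|\phi'|^2-Cq^{-1/2}\rho^{p-1}|f||\phi'|-Cq^{1/2}e\\
 &\ge\tfrac12\rho^p|\phi'|^2-Cq^{1/2}e .
\end{align*}
Since $q\le G$, any fixed multiple of $q^{1/2}$ is at most $\frac14+CG$. Choose $c_1$ so that $c_1\Delta\rho^p\le e/2$. Adding these estimates, we obtain
\begin{equation}\label{eq-three}
 \Delta\big(\Psi-2C_1q^{1/2}\rho^p-c_1\rho^p\big)\ge-CGe .
\end{equation}

Near a nonzero point of a coordinate axis, $U$ is a smooth function of $(x,|y|)$ or of $(|x|,y)$. On the axis, its derivative with respect to the absolute value has the sign of $1-\beta(p-1)$ or of $p-1-\beta$, respectively. Both numbers are at most $0$. As $|u|$ and $|v|$ are subharmonic, the singular part of $\Delta U$ is nonpositive. Thus \eqref{eq-LU} gives $-\Delta U\ge cGe$ in the sense of distributions. Together with \eqref{eq-three}, this proves the claim.

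At the origin we have $|v|\le|u|$, so $-U\ge c\rho^p$ there because $\beta>1$. Hence $W(0)\ge0$ once $C_2$ is large enough, depending only on $p$. Since $\Psi\le0$, Lemma~\ref{le-burk}(ii) now gives, for every $D_0$,
\[
 0\le\int_{\partial D_0}W\,d\mu_{D_0}\le\int_{\partial D_0}\Big(C_2\big(\beta^p|u|^p-|v|^p\big)-c_1|u|^p\Big)\,d\mu_{D_0}.
\]
It follows that $\Lambda_p(2,\R)^p\le\max\{1,\beta^p-c_1/C_2\}<\beta^p$.
\end{proof}

\begin{Question}
Is $\Lambda_p(2,\R)=\cot(\pi/2p^*)$?
\end{Question}

\end{document}
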